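\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\REL}{\mathrm{REL}}

\title{Supermodular Persuasion in a Forest:\\ The Exact Approximation Threshold of Every Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Bayesian persuasion with two states and binary-action receivers who are arranged in a rooted forest, so that each receiver sees the signals of his descendants. The sender's utility is a monotone supermodular function of the set of adopters. Zabarnyi recently ruled out an FPTAS on disjoint chains of three receivers, gave a $\frac{1}{h+1}$-approximation on forests of depth $h$, and asked for the tight ratio.

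We determine this ratio exactly, for every shape of the components. We associate with each forest $G$ an easily computed integer $\kappa(G)$ and give a polynomial-time $1/\kappa(G)$-approximation. Conversely, for every fixed forest $T$ with $\kappa(T)\ge2$, a ratio of $1/\kappa(T)+\epsilon$ on disjoint copies of $T$ is NP-hard, and it also requires exponentially many value queries. Hence the optimal ratio is exactly $1/2$ on chains of three receivers, exactly $1/\lceil k/2\rceil$ on chains of $k$ receivers, and exactly $1/h$ on forests of depth $h\ge1$. In particular, forests of depth one can be solved optimally in polynomial time. Finally, on a single chain of $n$ receivers, a ratio of $n^{-1+\epsilon}$ is NP-hard.
\end{abstract}

\section{Introduction}
A sender who addresses an organization cannot speak to each member in confidence, because what she tells an employee also reaches his superiors. This matters especially when the members' decisions are complements for her. She then wants them to agree on the same occasions, but coordinating their signals changes what the superiors learn. We determine exactly how the shape of the organization limits efficient algorithms for this problem.

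\paragraph{A leading example.} A vendor offers a software platform of uncertain quality to the units of several firms. The platform has network effects, so an additional adopting unit is worth more to the vendor when others adopt too. The vendor designs a trial for each manager, and a manager reads the reports of all the trials run below him. The firms may be flat, with one head above many teams, or they may have long reporting lines. We shall see that flat firms admit an exact algorithm, while a single layer of middle managers already costs a factor of two.

\paragraph{The model.} We work in the model of Zabarnyi~\cite{Z26}, which adds a forest hierarchy to the private persuasion setting of~\cite{AB19,BB16}. The state is $0$ or $1$. Each receiver observes the signals sent to his subtree, and adopts if his posterior probability of state $1$ reaches a personal threshold. The sender commits to a signaling scheme so as to maximize the expectation of a monotone supermodular function of the set of adopters.

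\paragraph{The focus.} Without edges in the forest, the problem is solvable in polynomial time~\cite{AB19}. The main negative result of~\cite[Theorem~7]{Z26} is that, unless $P=NP$, there is no FPTAS when every component is a chain of three receivers. That paper also gives a $\frac1{h+1}$-approximation for depth $h$~\cite[Proposition~8]{Z26}, and lists the tight ratio as an open problem. For chains of three, these results leave every possibility between a ratio of $1/3$ and a PTAS. We address the following question: \textbf{Given the shapes that the components may take, what is the best ratio achievable in polynomial time?}

The next example shows the obstruction that turns out to decide the answer.

\begin{example}\label{ex:three}
Take a chain in which $a_2$ is the parent of $a_1$, and $a_1$ is the parent of $z$. Let $M$ be large. Suppose that a receiver adopts when his observation is at least $r$ times as likely in state $1$ as in state $0$, where $r$ equals $M^2$ for $a_1$, $M^3$ for $z$, and $M^4$ for $a_2$. Write $S$ for the set of adopters and $P$ for probability in state $0$.
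\begin{itemize}
\item The sender can achieve $P(a_1\in S)\approx M^{-2}$ and $P(a_2\in S)\approx P(z\in S)\approx M^{-4}$. In state $1$, she recommends adoption to $\{z\}$ with probability $1/M$ and to $\{a_1,a_2\}$ otherwise. In state $0$, she recommends it to $\{z\}$, $\{a_1,a_2\}$, and $\{a_1\}$ with respective probabilities $M^{-4}$, $(1-\frac1M)M^{-4}$, and $(1-\frac1M)(M^{-2}-M^{-4})$, and otherwise to nobody.
\item She cannot keep these marginals and make $a_2$ and $z$ adopt together. The events $\{a_1\in S,\,z\notin S\}$ and $\{a_2,z\in S\}$ are visible to $a_1$ and $a_2$, respectively, so they must be $M^2$ and $M^4$ times as likely in state $1$ as in state $0$. They are disjoint, and $P(z\in S)\le M^{-3}$. Hence
\[
M^2P(a_1\in S)+M^4P(a_2,z\in S)\le 1+1/M,
\]
whereas perfect correlation of the marginals above would give almost $2$.
\end{itemize}
\end{example}

\paragraph{Overview of results.} In Example~\ref{ex:three}, receiver $z$ separates the demands of $a_1$ from those of $a_2$. To repeat this effect along a path, every further receiver needs a separator of his own. Accordingly, call a sequence of non-root receivers, each a descendant of the next, a \emph{ladder} if the subtree of the $p$-th one has at least $2p$ members. Let $\kappa(G)$ be one plus the maximum length of a ladder in the forest $G$.

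Our first main result is a deterministic polynomial-time $1/\kappa(G)$-approximation for every forest $G$ (Theorem~\ref{thm:alg}). It outputs an explicit scheme with binary signals. Our second main result shows that this cannot be improved for any shape (Theorem~\ref{thm:hard}). For every fixed $T$ with $\kappa(T)\ge2$, on $n$ receivers forming disjoint copies of $T$, a ratio of $1/\kappa(T)+n^{-1+\epsilon}$ is NP-hard. With no complexity assumption, a ratio of $1/\kappa(T)+\epsilon$ requires $2^{\Omega(n)}$ value queries. The two theorems give the threshold of every class of forests that is closed under disjoint unions (Corollary~\ref{cor:main}); see Table~\ref{tab:results}. We also show that one long chain is enough for hardness within $n^{-1+\epsilon}$ (Proposition~\ref{pro:chain}).

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
Components & Algorithm of~\cite{Z26} & Hardness in~\cite{Z26} & Optimal ratio\\
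\midrule
Depth $1$ & $1/2$ & none & $1$ (exact solution)\\
Chains of $3$ receivers & $1/3$ & no FPTAS & $1/2$\\
Chains of at most $k\ge3$ receivers & $1/k$ & no FPTAS & $1/\lceil k/2\rceil$\\
Trees of at most $k\ge3$ receivers & $1/k$ & no FPTAS & $1/\lceil k/2\rceil$\\
Depth at most $h\ge2$ & $1/(h+1)$ & no FPTAS & $1/h$\\
\bottomrule
\end{tabular}
\caption{Polynomial-time approximability for supermodular utilities, for fixed $k$ and $h$, assuming $P\ne NP$.}
\label{tab:results}
\end{table}

\paragraph{Our methodology.} The algorithm of~\cite{Z26} competes with the optimum of private persuasion. We use a tighter benchmark: a concave program over the adoption probabilities in the two states, whose constraints reflect the hierarchy. In state $0$, we correlate the recommendations perfectly, as in~\cite{AB19}, and scale their probability down. In state $1$, we imitate the observations of state $0$ often enough to make them convincing. The idea of scaling and imitating comes from~\cite{Z26}, and a related one appears in~\cite{HQY25}. The new point is an exact bound on the probability that imitation consumes. We bound it by the area of a union of rectangles, and split the rectangles into staircases of area at most $1$. The number of staircases is at most the length of a ladder.

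The hardness proof places copies of Example~\ref{ex:three} along a longest ladder. The utility rewards a ladder receiver in one component for adopting together with separators in \emph{other} components, chosen according to a graph. A coloring of the graph with few colors lets the sender avoid the conflict in every component. If the graph has no large independent set, the conflict is unavoidable.

\subsection{Related Work}
Bayesian persuasion originates with Kamenica and Gentzkow~\cite{KG11}. Private persuasion of binary-action receivers was studied in~\cite{AB19,BB16,DX17}. Brooks, Frankel, and Kamenica~\cite{BFK22} identified the special role of forests among information hierarchies. Algorithms for hierarchies with additive objectives appear in~\cite{CGX20,BTXZ22}. The closest work is~\cite{Z26}. Besides the two results that we sharpen, it solves the modular and symmetric cases and approximates the submodular case. Its hardness proof is a lexicographic reduction from max-cut, which our proofs do not use.

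Haghtalab, Qiao, and Yang~\cite{HQY25} bound the loss, relative to private persuasion, from having to withstand leaks that are unknown when the scheme is chosen. Their bounds compare two optimal values, whereas ours concern computation under a known hierarchy. Our geometrically spaced thresholds and weights are in the spirit of their lower bound for supermodular utilities.

We rely on the Lov\'asz extension~\cite{L83}, the ellipsoid method~\cite{GLS88}, and the hardness of coloring due to Feige and Kilian~\cite{FK98} and Zuckerman~\cite{Zu07}. The partition into staircases uses the labeling behind Mirsky's theorem~\cite{M71}. The query lower bound follows the method of hiding a random partition in a set function~\cite{FMV11,V13}, with matroid rank functions similar to those in~\cite{GHIM09,SF11}.

\subsection{Paper Outline}
Section~\ref{sec:prelim} defines the model and the parameter $\kappa$. Section~\ref{sec:alg} presents the relaxation and the algorithm. Section~\ref{sec:hard} proves the matching lower bounds. Section~\ref{sec:chain} treats a single chain, and Section~\ref{sec:conclusion} lists open questions. Two short proofs are placed in the appendices.

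\section{Preliminaries}\label{sec:prelim}
The receivers form the set $[n]=\{1,\dots,n\}$. The state $\omega\in\{0,1\}$ equals $1$ with prior probability $\mu\in(0,1)$. Receiver $i$ \emph{adopts} iff his posterior probability of $\omega=1$ is at least his \emph{threshold} $t_i\in(0,1]$.\footnote{This is equivalent to the description by utilities in~\cite{Z26}. For instance, let rejection pay $0$, and let adoption pay $1-t_i$ in state $1$ and $-t_i$ in state $0$.} If $S$ is the set of adopters, the sender earns $u(S)\ge0$. Throughout, $u$ is monotone and \emph{supermodular}, i.e., $u(S\cup S')+u(S\cap S')\ge u(S)+u(S')$. We write $s^+:=\max\{s,0\}$.

\paragraph{Hierarchies and ladders.} The \emph{hierarchy} is a rooted forest $G$ on $[n]$. We write $j\prec i$ if $j$ is a proper descendant of $i$. Let $D_i:=\{j: j\preceq i\}$, and let $o(i)$ be the root of the tree containing $i$. The \emph{depth} of $G$ is the largest number of edges on a path from a root to a leaf.

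\begin{definition}
A \emph{ladder} of length $\ell\ge0$ is a sequence $a_1\prec\dots\prec a_\ell$ of non-root receivers with $|D_{a_p}|\ge2p$ for every $p$. We set $\kappa(G):=1+\max\{\ell: G\text{ has a ladder of length }\ell\}$.
\end{definition}

One pass from the leaves upward computes $\kappa(G)$. Indeed, let $i$ be a non-root receiver, and let $m$ be the maximum length of a ladder in $D_i\setminus\{i\}$. The maximum in $D_i$ is then $m+1$ if $|D_i|\ge2m+2$, and $m$ otherwise. We record three consequences of the definition.
\begin{itemize}
\item $\kappa(G)=1$ iff every non-root receiver is a leaf, i.e., iff the depth is at most $1$.
\item If the depth is $h\ge1$, then $\kappa(G)\le h$, since a ladder contains neither a root nor a leaf. For $h\ge2$, equality holds for a chain of $h$ receivers with an extra leaf attached to each of its non-root members.
\item If all components have at most $k$ receivers, then a ladder has $2\ell\le k-1$, so $\kappa(G)\le\lceil k/2\rceil$. Equality holds for a chain of $k$ receivers, by taking every second receiver from the bottom.
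\end{itemize}

\paragraph{Signaling schemes.} A \emph{scheme} is a pair of distributions over signal profiles $(s_1,\dots,s_n)$. The distribution $P$ is used in state $0$, and $Q$ in state $1$. Receiver $i$ observes $(s_j)_{j\in D_i}$. The \emph{value} of the scheme is $(1-\mu)\E_P[u(S)]+\mu\E_Q[u(S)]$, and $V^*$ is the supremum of the value over all schemes.

It is convenient to express thresholds as likelihood ratios. Put
\[
r_i:=\frac{(1-\mu)t_i}{\mu(1-t_i)}\quad\text{if }t_i<1,\qquad\text{and, as a convention,}\quad r_i:=1\quad\text{if }t_i=1.
\]
Every $r_i>0$ arises from the threshold $t_i=\mu r_i/(\mu r_i+1-\mu)<1$, and our reductions specify thresholds in this way. An event is \emph{visible to $i$} if his observation determines it. The action of every $j\in D_i$ is visible to $i$. If $i$ adopts throughout an event $F$ that is visible to him, then $\Pr[\omega=1,\,F]\ge t_i\Pr[F]$, and therefore
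\begin{equation}\label{eq:visible}
Q(F)\ge r_iP(F).
\end{equation}
This also holds when $t_i=1$, because then $P(i\in S)=0$.

All the schemes that we construct have binary signals. We describe them by the random set $R$ of receivers who get the signal $1$, and say that $R$ is \emph{recommended}. Such a scheme is \emph{persuasive} if, whenever $i\in W\subseteq D_i$ and $P(R\cap D_i=W)>0$, we have $t_i<1$ and
\begin{equation}\label{eq:persuasive}
Q(R\cap D_i=W)\ge r_iP(R\cap D_i=W).
\end{equation}
By Bayes' rule, a persuasive scheme has $R\subseteq S$, and thus $u(S)\ge u(R)$, with probability $1$. Our upper bounds on $V^*$ allow arbitrary signals.

\paragraph{The computational problem.} The input consists of $G$, rational $\mu$ and $t_i$, and a value oracle for $u$. Running times are measured in the input length and a bound on the encoding length of the values of $u$. Our algorithm outputs a scheme as an explicit list. Our lower bounds hold for the easier task of \emph{approximating $V^*$ within $\rho$}, which means returning a number in $[\rho V^*,V^*]$. This task is easier because the value of an explicitly listed scheme can be computed with one query per profile.

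\paragraph{The Lov\'asz extension.} For $x\in[0,1]^n$, let $\hat u(x):=\int_0^1u(\{i:\xi\le x_i\})\,d\xi$.

\begin{fact}[Lov\'asz~\cite{L83}]\label{fact:lovasz}
If $u$ is supermodular, then $\hat u(x)$ is the minimum, over all orderings $i_1,\dots,i_n$ of $[n]$, of
\[
u(\emptyset)+\sum_{p=1}^n x_{i_p}\bigl(u(\{i_1,\dots,i_p\})-u(\{i_1,\dots,i_{p-1}\})\bigr).
\]
The minimum is attained when $x_{i_1}\ge\dots\ge x_{i_n}$. In particular, $\hat u$ is concave, and $\E[u(S)]\le\hat u(x)$ for every random set $S$ with marginals $x$.
\end{fact}

\section{Approximate Tractability of Every Forest}\label{sec:alg}
We begin with the benchmark. The variables $x_i$ and $y_i$ stand for the probabilities that $i$ adopts in states $0$ and $1$, respectively.

\begin{lemma}\label{lem:relax}
Let $\REL$ be the maximum of $(1-\mu)\hat u(x)+\mu\hat u(y)$ over all $x,y\in[0,1]^n$ such that $x_i=0$ whenever $t_i=1$, and
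\begin{align}
\sum_{p=1}^{m-1}(r_{i_p}-r_{i_{p+1}})x_{i_p}+r_{i_m}x_{i_m}&\le1
&&\text{for all } i_1\prec\dots\prec i_m\text{ with }r_{i_1}>\dots>r_{i_m},\ m\ge1,\label{eq:stair}\\
y_j+r_{o(j)}\bigl(x_{o(j)}-x_j\bigr)&\le1&&\text{for all }j\in[n].\label{eq:root}
\end{align}
Then $V^*\le\REL$, and a rational maximizer can be computed in polynomial time.
\end{lemma}

Both families of constraints follow from~\eqref{eq:visible}, and the first one can be separated by a longest-path computation. The proof is in Appendix~\ref{app:relax}.

\begin{theorem}\label{thm:alg}
For every forest hierarchy $G$ and every monotone supermodular $u$, one can compute in deterministic polynomial time a scheme of value at least $\REL/\kappa(G)\ge V^*/\kappa(G)$. The scheme has binary signals and uses $O(n^2)$ signal profiles. In particular, it is optimal when $G$ has depth at most $1$.
\end{theorem}

To explain the construction, write $\kappa=\kappa(G)$. In state $0$, we recommend a random level set of $x$ with probability $1/\kappa$. Measured in units of $1/\kappa$, there are then $\kappa$ units of probability available in state $1$. One unit does three jobs: it earns $\hat u(y)$, it convinces the roots, and it convinces every receiver who sees only positive recommendations. What remains is to convince non-root receivers who see a negative recommendation below them. Each such situation involves a descendant who acts as a separator, and counting these descendants shows that $\kappa-1$ units suffice.

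\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $(x,y)$ be a maximizer from Lemma~\ref{lem:relax}. The case $m=1$ of~\eqref{eq:stair} gives $r_ix_i\le1$ for all $i$. For real $\xi$, put $L(\xi):=\{j:\xi\le x_j\}$.

\paragraph{Step 1: Describing the observations.} For a receiver $i$, let $\theta_i:=\min_{j\in D_i}x_j$. A \emph{cell} of $i$ is an interval $(b',b]$, where $b'<b$ are consecutive elements of the set $\{x_j:j\in D_i\}$ and $b\le x_i$. The possibly empty interval $(0,\theta_i]$, which we do not count as a cell, and the cells of $i$ partition $(0,x_i]$. The set $L(\xi)\cap D_i$ is constant on each part and differs between parts.

If $v\prec v'$, then the endpoints of every cell of $v$ belong to $\{x_j:j\in D_{v'}\}$. Consequently,
\begin{equation}\label{eq:nested}
\text{for }v\prec v',\text{ a cell of }v'\text{ that meets a cell of }v\text{ is contained in it.}
\end{equation}

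\paragraph{Step 2: Reserving probability from the top down.} An \emph{atom} consists of a location in $(0,1]$ and a positive mass. We give every receiver $i$ an ordered list $\Lambda_i$ of atoms. Let $\nu_i(I)$ be the total mass of its atoms that are located in $I$.

The list of a root is empty. If $i$ has parent $i'$, we start from a copy of $\Lambda_{i'}$. For every cell $I=(b',b]$ of $i$ with $\nu_{i'}(I)<r_i|I|$, we append an atom with location $b$ and mass $r_i|I|-\nu_{i'}(I)$. Here $|I|$ is the length of $I$. We call such a pair $(i,I)$ a \emph{repair}. The resulting list is $\Lambda_i$. For every non-root $i$, we thus have
\begin{equation}\label{eq:covered}
\nu_i(I)\ge r_i|I|\quad\text{for every cell $I$ of $i$, with equality if $(i,I)$ is a repair.}
\end{equation}
Moreover, $\Lambda_i$ is a prefix of $\Lambda_j$ for all $j\in D_i$.

\paragraph{Step 3: Every list has total mass at most $\kappa-1$.} Fix a non-root $i$. In this step, we consider only the repairs $(v,I)$ with $v\succeq i$; these are the ones that created the atoms of $\Lambda_i$. Call such a repair $(v',I')$ \emph{final} if there is no repair $(v,I)$ with $i\preceq v\prec v'$ and $I'\subseteq I$.

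The cell of every repair lies in the cell of a final one, so the final cells contain the locations of all the atoms of $\Lambda_i$. By~\eqref{eq:nested}, the cell of a final repair $(v',I')$ is disjoint from the cells of all the repairs $(v,I)$ with $i\preceq v\prec v'$. Hence distinct final repairs have disjoint cells. It also follows that no further atom is placed in $I'$ on the way from $v'$ down to $i$, so $\nu_i(I')=\nu_{v'}(I')=r_{v'}|I'|$.

Let $J$ be the set of receivers who have a final repair, and let $B_v:=(0,x_v]\times(0,r_v]$. The rectangles $I\times(0,r_v]\subseteq B_v$ of the final repairs are disjoint. Therefore
\begin{equation}\label{eq:area}
\nu_i\bigl((0,1]\bigr)=\sum_{(v,I)\text{ final}}r_v|I|\le\operatorname{area}\Bigl(\bigcup_{v\in J}B_v\Bigr).
\end{equation}

We claim that \emph{every sequence $a_1\prec\dots\prec a_\ell$ in $J$ with $x_{a_1}>\dots>x_{a_\ell}$ is a ladder}. Its members are not roots, since roots have no repairs. For each $p$, choose a final repair $(a_p,I_p)$ and a receiver $z_p\in D_{a_p}$ for whom $x_{z_p}$ is the left endpoint of $I_p$. Disjoint cells have different left endpoints, so $z_1,\dots,z_\ell$ are distinct. For $q\le p$, we have $z_p\ne a_q$ because $x_{z_p}<x_{a_p}\le x_{a_q}$. For $q>p$, we have $z_p\ne a_q$ because $a_q\notin D_{a_p}$. Thus $D_{a_p}$ contains the $2p$ distinct receivers $a_1,\dots,a_p,z_1,\dots,z_p$, which proves the claim.

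Label each $v\in J$ with the maximum length of such a sequence ending at $v$. By the claim, the labels belong to $\{1,\dots,\kappa-1\}$. Consider the receivers with one fixed label. They lie on a path, and among them $v\prec v'$ implies $x_v\le x_{v'}$. Discard every $v$ for whom some $v'\succ v$ with the same label has $r_{v'}\ge r_v$. Since $B_v\subseteq B_{v'}$ in this case, the union of the rectangles does not change.

The remaining receivers $i_1\prec\dots\prec i_m$ satisfy $r_{i_1}>\dots>r_{i_m}$ and $x_{i_1}\le\dots\le x_{i_m}$. The union of their rectangles has width $x_{i_p}$ at heights in $(r_{i_{p+1}},r_{i_p}]$ for $p<m$, and width $x_{i_m}$ at heights in $(0,r_{i_m}]$. Its area is the left-hand side of~\eqref{eq:stair}, so it is at most $1$. Summing over the labels bounds~\eqref{eq:area} by $\kappa-1$.

\paragraph{Step 4: Defining the scheme.} In state $0$, with probability $1/\kappa$, draw $\xi$ uniformly from $(0,1]$ and recommend $L(\xi)$. Otherwise, recommend $\emptyset$. In state $1$, use one of two modes.
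\begin{itemize}
\item \emph{Root mode}, with probability $1/\kappa$. Draw a single $\zeta$ uniformly from $(0,1]$. For each root $o$, let $\xi_o:=x_o-(1-\zeta)/r_o$, and recommend $L(\xi_o)\cap D_o$ in the tree of $o$.
\item \emph{Repair mode}, with probability $(\kappa-1)/\kappa$. Draw a single $w$ uniformly from $(0,\kappa-1]$. For each $j$, assign to the atoms of $\Lambda_j$, in order, consecutive left-open segments starting at $0$, with lengths equal to their masses. Recommend adoption to $j$ iff $w$ falls in the segment of an atom of $\Lambda_j$ whose location is at most $x_j$.
\end{itemize}
By Step 3, all the segments lie in $(0,\kappa-1]$. An atom of $\Lambda_i$ has the same segment in the lists of all $j\in D_i$, by the prefix property. So if $w$ falls in that segment and the atom has location $b$, then $R\cap D_i=L(b)\cap D_i$.

\paragraph{Step 5: Verifying persuasiveness.} Suppose that $i\in W\subseteq D_i$ and $P(R\cap D_i=W)>0$. Then $x_i>0$, so $t_i<1$. By Step 1, the set $I:=\{\xi\in(0,1]:L(\xi)\cap D_i=W\}$ is either a cell of $i$ or $(0,\theta_i]$. We have $P(R\cap D_i=W)=|I|/\kappa$, so we must show that $Q(R\cap D_i=W)\ge r_i|I|/\kappa$.

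Let $o=o(i)$. In root mode, $\xi_o$ has density $r_o$ on $(x_o-1/r_o,\,x_o]$. This interval contains $(0,x_o]$, as $r_ox_o\le1$. There are three cases.
\begin{enumerate}
\item If $i=o$, then root mode is used and $\xi_o\in I$ with probability $r_o|I|/\kappa$.
\item If $i\ne o$ and $I$ is a cell, then repair mode is used and $w$ selects an atom of $\Lambda_i$ located in $I$ with probability $\nu_i(I)/\kappa$. This suffices by~\eqref{eq:covered}. (For $\kappa=1$ this case does not arise, since leaves have no cells.)
\item If $i\ne o$ and $I=(0,\theta_i]$, then $W=D_i$. Root mode is used and $\xi_o\le\theta_i$ with probability $(1-r_o(x_o-\theta_i)^+)/\kappa$, and then all of $D_i$ is recommended. It remains to check that $r_i\theta_i+r_o(x_o-\theta_i)^+\le1$. For $\theta_i\ge x_o$, this follows from $r_i\theta_i\le r_ix_i\le1$. For $\theta_i<x_o$, we have
\[
r_i\theta_i+r_o(x_o-\theta_i)\le(r_i-r_o)^+x_i+r_ox_o\le1.
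\]
The last step is~\eqref{eq:stair}, applied to the sequence $(i,o)$ if $r_i>r_o$ and to $(o)$ otherwise.
\end{enumerate}

\paragraph{Step 6: The value and the running time.} Since $u\ge0$, we have $\E_P[u(R)]\ge\hat u(x)/\kappa$. In root mode, if $\zeta\le y_j$, then~\eqref{eq:root} gives $1-\zeta\ge r_{o(j)}(x_{o(j)}-x_j)$, that is, $\xi_{o(j)}\le x_j$. Hence $R\supseteq\{j:\zeta\le y_j\}$ in this mode, and $\E_Q[u(R)]\ge\hat u(y)/\kappa$. By Step 5, the value of the scheme is at least $\REL/\kappa$.

At most $n^2$ atoms are created in total. Their masses are at most $\kappa-1$ and are integer combinations of the numbers $r_ix_j$, so they have polynomial encoding length. In repair mode, $R$ changes only when $w$ crosses the end of a segment. In root mode and in state $0$, it takes at most $n+1$ values. Thus the scheme has $O(n^2)$ profiles and can be listed in polynomial time.
\end{proof}

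\section{Matching Hardness for Every Forest}\label{sec:hard}
We now show that the loss in Theorem~\ref{thm:alg} is necessary, whichever forest is repeated to form the hierarchy.

\begin{theorem}\label{thm:hard}
Fix a forest $T$ of depth at least $2$ and a constant $\epsilon\in(0,1/2]$. Consider instances with $n$ receivers whose hierarchy is a disjoint union of copies of $T$, and whose utility $u$ is monotone and supermodular.
\begin{enumerate}[label=(\roman*)]
\item Approximating $V^*$ within $1/\kappa(T)+n^{-1+\epsilon}$ is NP-hard. This holds even if $u$ is given explicitly as a polynomial in the adoption indicators with nonnegative, polynomially bounded integer coefficients.
\item A randomized algorithm that approximates $V^*$ within $1/\kappa(T)+\epsilon$ with probability at least $2/3$ must make $2^{\Omega(n)}$ value queries in the worst case.
\end{enumerate}
\end{theorem}

For part (i), we use the gap behind the inapproximability of the chromatic number $\chi(H)$. It was obtained under randomized reductions in~\cite{FK98} and derandomized in~\cite{Zu07}. Let $\alpha(H)$ denote the independence number.

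\begin{fact}[Feige and Kilian~\cite{FK98}; Zuckerman~\cite{Zu07}]\label{fact:color}
For every $\gamma\in(0,1/2)$, it is NP-hard to distinguish $N$-vertex graphs $H$ with $\chi(H)\le N^\gamma$ from those with $\alpha(H)\le N^\gamma$.
\end{fact}

Both parts come from one construction with $N$ main copies of $T$. Its utility has $\kappa(T)$ levels, and each level can contribute about $N$. A level is paid through a function $f(A,Z)$. Here $A$ is the set of copies in which the level's ladder receiver adopts, and $Z$ is the set of copies in which the separators of all lower levels adopt. If the payment requires $A$ and $Z$ to overlap, the levels compete for probability in state $1$, as in Example~\ref{ex:three}, and together they contribute only about $N$. If the sender can be paid with $A$ and $Z$ disjoint, all the levels can use the same probability.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
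Let $\kappa=\kappa(T)\ge2$. Take a ladder $a_1\prec\dots\prec a_{\kappa-1}$ in $T$, and let $a_\kappa$ be the root above it. For $p<\kappa$, the set $D_{a_p}$ contains exactly $p$ of $a_1,\dots,a_\kappa$, and at least $p$ other receivers. We can therefore choose, one after another, distinct \emph{separators} $z_p\in D_{a_p}\setminus\{a_1,\dots,a_\kappa\}$ for $p=1,\dots,\kappa-1$.

\paragraph{Step 1: Building an instance from a set function.} Let $N\ge2$ and $1\le K\le N$ be integers. We view a pair $(A,Z)$ of subsets of $[N]$ as a subset of the disjoint union of two copies of $[N]$. Let $f(A,Z)\in[0,N]$ be a monotone supermodular function on this ground set, with $f(\emptyset,\emptyset)=0$. Put $M:=\kappa KN$, and define the following instance.
\begin{itemize}
\item The hierarchy consists of $N+\kappa$ copies of $T$. In copy $v\in[N]$, the receivers chosen above are denoted $a_p^v$ and $z_p^v$. In the $p$-th of the other $\kappa$ copies, we choose a leaf $c_p$.
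\item The prior is given by $\mu/(1-\mu)=M^{-2\kappa-1}$.
\item The thresholds are given by $r_{a_p^v}=M^{2p}$, $r_{z_p^v}=M^{2p+1}$, and $r_{c_p}=M^{2p}/K$. All other receivers have $r_i=1$.
\item The utility is $u(S):=\sum_{p=1}^\kappa M^{2p}f(A_p(S),Z_p(S))$, where
\[
A_p(S):=\{v: \{c_p,a_p^v\}\subseteq S\},\qquad Z_p(S):=\{v:\{c_p,z_1^v,\dots,z_{p-1}^v\}\subseteq S\}.
\]
\end{itemize}
The map $\Phi=(A_p,Z_p)$ is monotone, and it satisfies $\Phi(S\cap S')=\Phi(S)\cap\Phi(S')$ and $\Phi(S\cup S')\supseteq\Phi(S)\cup\Phi(S')$. Since $f$ is monotone and supermodular, so is $f\circ\Phi$, and hence so is $u$. Note that only $u$ depends on $f$.

\paragraph{Step 2: An upper bound on the value.} We show that, for every $\beta\ge0$,
\begin{equation}\label{eq:sound}
f(A,Z)\le|A\cap Z|+\beta\ \text{ for all }A,Z\qquad\Longrightarrow\qquad\frac{V^*}{1-\mu}\le N+2+\kappa K\beta.
\end{equation}
Fix an arbitrary scheme. Let $E_p^v$ be the event that $a_p^v,z_1^v,\dots,z_{p-1}^v$ all adopt. The $p$-th summand of $u$ vanishes unless $c_p$ adopts, so
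\[
u(S)\le\sum_{p=1}^\kappa M^{2p}\Bigl(\sum_{v=1}^N\I_{E_p^v}+\beta\,\I_{c_p\in S}\Bigr).
\]
By~\eqref{eq:visible}, we have $M^{2p}P(c_p\in S)\le K$ and $M^{2p}P(z_p^v\in S)\le1/M$.

Let $F_p^v:=E_p^v\cap\{z_p^v\notin S\}$ for $p<\kappa$, and let $F_\kappa^v:=E_\kappa^v$. All the receivers mentioned in $F_p^v$ belong to the subtree of $a_p^v$. So this event is visible to $a_p^v$, and he adopts on it. For fixed $v$ and $p<q$, the events $F_p^v$ and $F_q^v$ are disjoint, because they disagree on the action of $z_p^v$. Using~\eqref{eq:visible} again,
\[
\sum_{p=1}^\kappa M^{2p}P(E_p^v)\le\sum_{p=1}^\kappa M^{2p}P(F_p^v)+\frac{\kappa-1}{M}\le\sum_{p=1}^\kappa Q(F_p^v)+\frac{\kappa-1}M\le1+\frac{\kappa-1}M.
\]
Thus $\E_P[u(S)]\le N+(\kappa-1)N/M+\kappa K\beta$. As $u\le2NM^{2\kappa}$, we also have $\frac{\mu}{1-\mu}\E_Q[u(S)]\le2N/M$. Finally, $(\kappa+1)N/M\le2$, which gives~\eqref{eq:sound}.

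\paragraph{Step 3: A lower bound on the value.} We show that every partition $C_1,\dots,C_K$ of $[N]$, with empty parts allowed, satisfies
\begin{equation}\label{eq:complete}
\frac{V^*}{1-\mu}\ge\kappa\Bigl(1-\frac1N\Bigr)\sum_{k=1}^Kf(C_k,[N]\setminus C_k).
\end{equation}
Let $\delta:=K/M=1/(\kappa N)$. In state $0$, choose each pair $(q,k)\in[\kappa]\times[K]$ with probability $(1-\kappa\delta)M^{-2q}$, and recommend
\[
\{c_q\}\ \cup\ \{a_p^v:p\le q,\ v\in C_k\}\ \cup\ \{z_p^v:p<q,\ v\notin C_k\}.
\]
These probabilities sum to at most $2K/M^2\le1$. With the remaining probability, recommend $\emptyset$.

In state $1$, always recommend $c_1,\dots,c_\kappa$, together with exactly one of the following sets. For each $q=2,\dots,\kappa$, the set $\{z_p^v:p<q,\ v\in[N]\}$ is used with probability $\delta$. The set of all the $a_p^v$ is used with probability $1-(\kappa-1)\delta$. We verify~\eqref{eq:persuasive} for each kind of recommended receiver.
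\begin{itemize}
\item Receiver $c_p$ sees only his own signal. He is recommended with probability at most $KM^{-2p}=1/r_{c_p}$ in state $0$, and with probability $1$ in state $1$.
\item Whenever $a_p^v$ is recommended, he sees exactly the set $\{a_1^v,\dots,a_p^v\}$. This has probability $1-(\kappa-1)\delta$ in state $1$. Its probability in state $0$, multiplied by $r_{a_p^v}$, is
\[
M^{2p}\sum_{q=p}^{\kappa}(1-\kappa\delta)M^{-2q}\le\frac{1-\kappa\delta}{1-M^{-2}}\le\frac{1-\kappa\delta}{1-\delta}\le1-(\kappa-1)\delta.
\]
\item Whenever $z_p^v$ is recommended, the recommended part of copy $v$ is $\{z_1^v,\dots,z_{q-1}^v\}$ for some $q>p$. For a given $q$, this has probability at most $KM^{-2q}$ in state $0$ and probability $\delta$ in state $1$. We have $r_{z_p^v}KM^{-2q}\le K/M=\delta$. Summing over the values of $q$ that give $z_p^v$ the same observation yields~\eqref{eq:persuasive}.
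\end{itemize}
So the scheme is persuasive. When $(q,k)$ is chosen, $A_q(S)\supseteq C_k$ and $Z_q(S)\supseteq[N]\setminus C_k$, whence $u(S)\ge M^{2q}f(C_k,[N]\setminus C_k)$. Taking the expectation in state $0$ proves~\eqref{eq:complete}.

\paragraph{Step 4: Encoding graph coloring.} Apply Fact~\ref{fact:color} with $\gamma=\epsilon/3$. Given a graph $H$ on $[N]$, let $K:=\lfloor N^\gamma\rfloor$ and
\[
f(A,Z):=\bigl|\{v\in A:\text{ every neighbor of $v$ belongs to }Z\}\bigr|.
\]
This is a sum of $N$ nonconstant products of indicators, so it meets the requirements of Step 1. The resulting $u$ is a sum of $\kappa N$ monomials, with integer coefficients at most $M^{2\kappa}=N^{O(1)}$. The whole instance is constructed in polynomial time.

If $\chi(H)\le N^\gamma$, take the color classes as $C_1,\dots,C_K$. Then $f(C_k,[N]\setminus C_k)=|C_k|$, and~\eqref{eq:complete} gives $V^*/(1-\mu)\ge\kappa(N-1)$.

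The vertices that are counted by $f(A,Z)$ and lie outside $Z$ are pairwise nonadjacent. Hence $f(A,Z)\le|A\cap Z|+\alpha(H)$. If $\alpha(H)\le N^\gamma$, then~\eqref{eq:sound} gives $V^*/(1-\mu)\le N+2+\kappa N^{2\gamma}$.

The ratio of the second bound to the first is $1/\kappa+O(N^{-1+2\epsilon/3})$. Since $n=|T|(N+\kappa)$, it is less than $1/\kappa+n^{-1+\epsilon}$ for large $N$. This proves (i).

\paragraph{Step 5: Hiding a partition in the oracle.} Let $K:=2$, $\eta:=\epsilon/4$, and $b:=\lceil(\frac12+\eta)N\rceil$, with $N$ large. For $C\subseteq[N]$, the sets $Y_1:=(C,[N]\setminus C)$ and $Y_2:=([N]\setminus C,C)$ partition the ground set of $f$ into two parts of size $N$. For $X=(A,Z)$, define
\[
g(X):=(|X|-N)^+,\qquad g_C(X):=\max\bigl\{g(X),\ |X\cap Y_1|-b,\ |X\cap Y_2|-b\bigr\}.
\]
Each function equals $|X|$ minus the rank of $X$ in a matroid. For $g$, this is the uniform matroid of rank $N$. For $g_C$, since $2b\ge N$, it is the truncated partition matroid with rank function
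\[
\min\bigl\{N,\ \min\{|X\cap Y_1|,b\}+\min\{|X\cap Y_2|,b\}\bigr\}.
\]
So both functions are monotone and supermodular. They take values in $[0,N]$ and vanish on the empty set.

We have $g(A,Z)\le|A\cap Z|$, so the choice $f=g$ gives $V^*/(1-\mu)\le N+2$ by~\eqref{eq:sound}. We also have $g_C(Y_1)=g_C(Y_2)=N-b$, so the choice $f=g_C$ gives $V^*/(1-\mu)\ge\kappa N(1-\epsilon/2-o(1))$ by~\eqref{eq:complete}. Since $(1+\kappa\epsilon)(1-\epsilon/2)>1$, an approximation within $1/\kappa+\epsilon$ tells the two cases apart.

Now choose $C$ uniformly at random, and fix $X$. If $g_C(X)\ne g(X)$, then some $k\in\{1,2\}$ satisfies
\[
|X\cap Y_k|>b+g(X)\ge b+\frac{|X|-N}2\ge\frac{|X|}2+\eta N.
\]
The variable $|X\cap Y_k|$ has mean $|X|/2$ and is a sum of $N$ independent $\{0,1\}$-valued variables, one for each $v\in[N]$. By Hoeffding's inequality, $\Pr[g_C(X)\ne g(X)]\le2e^{-2\eta^2N}$.

A query to $u$ evaluates $f$ at $\kappa$ sets that do not depend on $C$. Consider an algorithm that makes at most $s$ queries, and fix its random bits. Its run with $f=g_C$ coincides with its run with $f=g$ unless the functions differ at one of the at most $\kappa s$ sets evaluated in the latter run. This has probability at most $2\kappa s\,e^{-2\eta^2N}$. If the algorithm succeeds with probability $2/3$ on every instance, the two runs must differ with probability at least $1/3$ over $C$ and the random bits. Thus $s\ge e^{2\eta^2N}/(6\kappa)=2^{\Omega(n)}$, which proves (ii).
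\end{proof}

\begin{corollary}\label{cor:main}
Let $\mathcal G$ be a nonempty class of forests that is closed under disjoint unions, and let $\kappa^*:=\sup_{G\in\mathcal G}\kappa(G)$. Assume $P\ne NP$. If $\kappa^*$ is finite, the best constant approximation ratio achievable in polynomial time on $\mathcal G$ is exactly $1/\kappa^*$. If $\kappa^*$ is infinite, no positive constant is achievable. In particular, the ratios in the last column of Table~\ref{tab:results} are optimal.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:alg} achieves $1/\kappa^*$. Theorem~\ref{thm:hard} applies to each $T\in\mathcal G$ with $\kappa(T)\ge2$, since $\mathcal G$ contains the disjoint unions of its copies. The values of $\kappa^*$ for the table were found in Section~\ref{sec:prelim}.
\end{proof}

\begin{remark}\label{rem:prior}
Our hard instances have a polynomially small prior, whereas the reduction in~\cite{Z26} uses the uniform prior. Some restriction on the prior is necessary for tight hardness. Revealing the state to everyone earns at least $\mu\,u([n])\ge\mu V^*$, which beats the ratio $1/\kappa$ whenever $\mu>1/\kappa$.
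\end{remark}

\section{Computational Hardness for a Single Chain}\label{sec:chain}
Theorem~\ref{thm:hard} uses many components, so one might hope that a single totally ordered organization is easy. This is not so. On one chain of $n$ receivers, the ratio $1/\lceil n/2\rceil$ of Theorem~\ref{thm:alg} has the best possible exponent.

\begin{proposition}\label{pro:chain}
For every constant $\epsilon\in(0,1)$, it is NP-hard to approximate $V^*$ within $n^{-1+\epsilon}$ when the hierarchy is a single chain of $n$ receivers and $u$ is monotone and supermodular.
\end{proposition}

The reduction gives each vertex of a graph its own level. Two levels are made to compete for probability in state $1$ exactly when their vertices are adjacent, so the optimal value measures the independence number. The proof is in Appendix~\ref{app:chain}.

\section{Conclusions and Future Work}\label{sec:conclusion}
The approximability of supermodular persuasion on forests is governed by the longest ladder that the components may contain. This answers the supermodular half of the question on tight ratios in~\cite{Z26}. It also shows that the chain of three receivers is the only obstruction to exact tractability. Forests without it are solved optimally, and copies of any forest that contains it admit no constant ratio above $1/2$ unless $P=NP$.

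Two refinements remain open. The first is the threshold for a fixed prior (see Remark~\ref{rem:prior}). The second concerns connected trees of a fixed depth $h\ge2$. Adding a common root who does not appear in $u$ leaves $V^*$ unchanged, so our results place that threshold between $1/h$ and $1/(h-1)$. We have not addressed submodular utilities or more than two states.

\appendix
\section{Proof of Lemma~\ref{lem:relax}}\label{app:relax}
\begin{proof}
Fix any scheme, and set $x_i:=P(i\in S)$ and $y_i:=Q(i\in S)$. By Fact~\ref{fact:lovasz}, its value is at most $(1-\mu)\hat u(x)+\mu\hat u(y)$. To obtain $V^*\le\REL$, we check that $(x,y)$ is feasible. We already noted that $x_i=0$ when $t_i=1$.

Take a sequence as in~\eqref{eq:stair}. Let $U_p$ be the event that at least one of $i_1,\dots,i_p$ adopts, with $U_0:=\emptyset$. The events $U_p\setminus U_{p-1}$ are disjoint. The $p$-th of them is visible to $i_p$, who adopts on it. By~\eqref{eq:visible} and summation by parts,
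\[
1\ge\sum_{p=1}^mr_{i_p}\bigl(P(U_p)-P(U_{p-1})\bigr)=\sum_{p=1}^{m-1}(r_{i_p}-r_{i_{p+1}})P(U_p)+r_{i_m}P(U_m).
\]
Since $P(U_p)\ge x_{i_p}$ and the coefficients are positive,~\eqref{eq:stair} follows.

For~\eqref{eq:root}, let $F$ be the event that $o(j)$ adopts and $j$ does not. It is visible to $o(j)$, so
\[
1-y_j\ge Q(F)\ge r_{o(j)}P(F)\ge r_{o(j)}(x_{o(j)}-x_j).
\]

To solve the program, introduce variables $0\le e_0\le\hat u(x)$ and $0\le e_1\le\hat u(y)$, and maximize $(1-\mu)e_0+\mu e_1$. By Fact~\ref{fact:lovasz}, the two upper bounds are finite families of linear inequalities. They can be separated by sorting and $O(n)$ queries.

To separate~\eqref{eq:stair}, form an acyclic digraph on the receivers and a sink. It has an arc $j\to i$ of length $(r_j-r_i)x_j$ whenever $j\prec i$ and $r_j>r_i$, and an arc of length $r_ix_i$ from each $i$ to the sink. The violated constraints correspond exactly to the paths to the sink of length greater than $1$, so a longest-path computation finds one if it exists. The remaining constraints are checked directly.

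We thus have a nonempty polytope with a polynomial-time separation oracle, defined by inequalities of polynomial encoding length. The ellipsoid method finds an optimal vertex of such a polytope in polynomial time~\cite[Chapter~6]{GLS88}.
\end{proof}

\section{Proof of Proposition~\ref{pro:chain}}\label{app:chain}
\begin{proof}
Given a graph $H$ on $[N]$, put $M:=N+2$. Take the chain $z_1\prec a_1\prec z_2\prec a_2\prec\dots\prec z_N\prec a_N$, so that $n=2N$. Set
\[
r_{a_p}=M^{2p},\qquad r_{z_p}=M^{2p+1},\qquad\frac{\mu}{1-\mu}=M^{-2N-1}.
\]
Let $W_p:=\{a_p\}\cup\{z_q:q<p,\ q\text{ is adjacent to }p\}$, and let $u(S):=\sum_{p=1}^NM^{2p}\,\I_{W_p\subseteq S}$. This utility is monotone and supermodular, and all the numbers have polynomial encoding length. We claim that
\begin{equation}\label{eq:alpha}
\alpha(H)\le\frac{V^*}{1-\mu}\le\alpha(H)+1.
\end{equation}

For the upper bound, fix a scheme and let $F_p:=\{W_p\subseteq S,\ z_p\notin S\}$. This event is visible to $a_p$, who adopts on it. If $q<p$ are adjacent, then $F_q$ and $F_p$ disagree on the action of $z_q$. The indices of the events that occur therefore form an independent set, and $\sum_pQ(F_p)\le\alpha(H)$. By~\eqref{eq:visible},
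\[
\E_P[u(S)]\le\sum_{p=1}^NM^{2p}\bigl(P(F_p)+P(z_p\in S)\bigr)\le\alpha(H)+\frac NM.
\]
Since $u\le2M^{2N}$, we also have $\frac\mu{1-\mu}\E_Q[u(S)]\le2/M$. Adding the two gives the upper bound.

For the lower bound, let $C$ be a maximum independent set, and let $U:=\{a_p:p\in C\}\cup\{z_p:p\notin C\}$. The ratios $r_i$ increase along the chain within $U$. Recommend $U$ in state $1$. In state $0$, draw $\xi$ uniformly from $(0,1]$ and recommend $\{i\in U:\xi\le1/r_i\}$. A recommended receiver $i$ always sees exactly $U\cap D_i$. This happens with probability $1/r_i$ in state $0$ and with probability $1$ in state $1$, so the scheme is persuasive. For $p\in C$, independence gives $W_p\subseteq U$, and every $i\in W_p$ has $r_i\le M^{2p}$. Thus $P(W_p\subseteq S)\ge M^{-2p}$, and $\E_P[u(S)]\ge|C|$. This proves~\eqref{eq:alpha}.

Apply Fact~\ref{fact:color} with $\gamma=\epsilon/3$. If $\chi(H)\le N^\gamma$, then $\alpha(H)\ge N^{1-\gamma}$. By~\eqref{eq:alpha}, it is NP-hard to distinguish $V^*/(1-\mu)\ge N^{1-\gamma}$ from $V^*/(1-\mu)\le2N^\gamma$. The ratio $2N^{-1+2\epsilon/3}$ is less than $n^{-1+\epsilon}$ for large $N$.
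\end{proof}

\end{document}
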